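\documentclass[a4paper,oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\st}{\mathrm{st}}
\newcommand*{\T}{\mathsf T}
\newcommand*{\Tst}{\mathsf T_\st}
\newcommand*{\U}{\mathrm U}
\newcommand*{\R}{\mathsf R}
\newcommand*{\ID}{\mathsf I\Delta_0}
\newcommand*{\IS}{\mathsf I\Sigma}
\newcommand*{\BS}{\mathsf B\Sigma}
\newcommand*{\Coll}{\mathsf{Coll}}
\newcommand*{\Sep}{\mathsf{Sep}}
\newcommand*{\WKL}{\mathsf{WKL}}
\newcommand*{\ACA}{\mathsf{ACA}_0}
\newcommand*{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand*{\fst}{\forall^\st}
\newcommand*{\est}{\exists^\st}
\newcommand*{\ul}{\underline}
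\newcommand*{\pr}[1]{\langle #1\rangle}
\newcommand*{\eps}{\mathrel\varepsilon}
\newcommand*{\defeq}{\mathrel{\mathop:}=}
\newcommand*{\defequiv}{\mathrel{\mathop:}\equiv}
\newcommand*{\la}[2]{\lambda#1\,.\,#2}

\begin{document}

\title{Feasible nonstandard bounded functional interpretation and proofs by collection\thanks{2020 Mathematics Subject Classification: 03F10, 03F20, 03F25, 03F30, 03F35, 03H15. Keywords: bounded functional interpretation, majorisability, nonstandard arithmetic, collection, bounded arithmetic, length of proofs.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a form of the nonstandard bounded functional interpretation that runs in polynomial time and whose majorants of all finite types are defined inside a weak first-order theory.

  It converts every proof of a $\Pi_2$ sentence in $\BS_1$ into a proof in $\ID$ in polynomial time, provably in $\mathsf S^1_2$. This settles the case $n = 0$ of a question of Clote, H\'ajek and Paris. Ko\l odziejczyk, Wong and Yokoyama had settled the cases $n \geq 1$, and the case $n = 0$ with exponentiation added to both theories.

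  The method also removes, in polynomial time, collection over Buss's theories, weak K\"onig's lemma over a base theory without exponentiation, and $\Sigma^1_1$ choice over $\ACA$.
\end{abstract}

\section{Introduction}

A conservation theorem tells us that a principle can be removed from certain proofs, but not at what cost. Collection is a classical test case. Paris~\cite{Paris} and Friedman showed that $\BS_{n+1}$ is $\Pi_{n+2}$-conservative over $\IS_n$ for all $n \geq 0$ (where $\IS_0$ is $\ID$), and Buss~\cite{Buss} extended the case $n = 0$ to other bounded theories. The closest results about the cost are the following.
\begin{enumerate}
  \item Clote, H\'ajek and Paris~\cite{CHP} proved the conservation theorem in $\ID + \mathsf{superexp}$ and asked whether a weaker theory suffices.
  \item Ko\l odziejczyk, Wong and Yokoyama~\cite{KWY} translated proofs of $\Pi_{n+2}$ sentences in $\BS_{n+1} + \exp$ into proofs in $\IS_n + \exp$ at polynomial cost, provably in $\mathsf{PV}$.
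\end{enumerate}
For $n \geq 1$ the axiom $\exp$ is redundant, so the second result answers the question. For $n = 0$ it concerns a different pair of theories. To our knowledge the case of $\BS_1$ over $\ID$ has remained open: the known syntactic arguments~\cite{Buss,CHP,Beklemishev} start from cut elimination, which costs a tower of exponentials.

We settle this case with an idea from nonstandard arithmetic:
\begin{enumerate}
  \item as in Dinis and Gaspar's interpretations~\cite{DinisGaspar}, the information carried by ``$x$ is standard'' is just a majorant of $x$, and ordinary quantifiers carry no information, so that collection for the standard elements is interpreted by the identity function;
  \item since our theories are classical, we take the clauses from Ferreira and Gaspar's classical interpretation~\cite{FerreiraGaspar} (these interpretations descend from~\cite{FerreiraOliva,BBS}).
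\end{enumerate}
Such an interpretation yields a term of finite type, together with a verification in a theory of finite types. Extraction is known to be cheap for related interpretations~\cite{HernestKohlenbach}. The expensive step is the return to the first-order theory, which is usually made by normalising the term. We avoid that step by defining the majorants inside the first-order theory, as untyped programs in the manner of the hereditarily recursive operations~\cite{Troelstra}. The theory then has a short proof that the extracted program is total, and the program is never run.

Our contribution has three parts:
\begin{enumerate}
  \item we prove a polynomial-time soundness theorem over any theory that codes pairs and finite sets, with no use of induction, exponentiation or truth definitions in that theory (theorem~\ref{soundness});
  \item we deduce that
  \begin{enumerate}
    \item $\Sigma_1$ collection can be removed in polynomial time from proofs of $\Pi_2$ sentences over every bounded theory, including $\ID$, $\mathsf S^i_2$ and $\mathsf T^i_2$ (theorem~\ref{main});
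    \item $\mathsf S^1_2$ proves that $\BS_1$ is $\Pi_2$-conservative over $\ID$ (corollary~\ref{formalised});
  \end{enumerate}
  \item we treat weak K\"onig's lemma and $\Sigma^1_1$ choice in the same way (applications~\ref{wkl} and~\ref{choice}).
\end{enumerate}

\section{Framework}

We use classical first-order logic in a finite language, possibly with several sorts. The primitives are $\neg$, $\vee$ and $\forall$, and $\Phi \to \Psi$ stands for $\neg\Phi \vee \Psi$. Underlined letters denote tuples. For definiteness we use Shoenfield's calculus~\cite{Shoenfield}; the usual Hilbert systems and the sequent calculus with cut would serve equally well (see~\cite{Pudlak}).

\begin{definition}\mbox{}
  \begin{enumerate}
    \item The \emph{logical axioms} are the equality axioms, $\neg\Phi \vee \Phi$ and $\neg\forall x\,\Phi \vee \Phi[t/x]$.
    \item The \emph{rules} are
    \begin{equation*}
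      \frac{\Phi}{\Psi \vee \Phi}, \quad
      \frac{\Phi \vee \Phi}{\Phi}, \quad
      \frac{\Phi \vee (\Psi \vee \Theta)}{(\Phi \vee \Psi) \vee \Theta}, \quad
      \frac{\Phi \vee \Psi \quad \neg\Phi \vee \Theta}{\Psi \vee \Theta}, \quad
      \frac{\Phi \vee \Psi}{\forall x\,\Phi \vee \Psi},
    \end{equation*}
    with $x$ not free in $\Psi$ in the last one.
    \item A \emph{proof} is a sequence of formulas, each an axiom or obtained from earlier ones by a rule. Its \emph{size} is its number of symbols.
    \item A theory \emph{feasibly} proves a family of formulas if proofs of them can be computed in time polynomial in the size of the data (a formula, a proof or a list of types) on which they depend.
  \end{enumerate}
\end{definition}

The following routine operations on proofs take polynomial time, and we use them freely:
\begin{enumerate}
  \item renaming bound variables, replacing equals by equals in a formula, and introducing or removing a block of quantifiers;
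  \item substituting formulas and terms for the predicate letters and free variables of a fixed derivation (we call the result an \emph{instance} of the derivation);
  \item eliminating a fixed finite set of defined function and relation symbols;
  \item relativising a proof to a predicate that is provably inhabited and closed under the function symbols.
\end{enumerate}
By the third operation, the symbols in the next definition need only be definable.

\begin{definition}\label{suitable}
  A theory $\T$ is \emph{suitable} if it has a distinguished sort with equality, constants $0$ and $1$, binary functions $\pr{\cdot,\cdot}$ and $G$, and binary relations $\eps$ and $\leq$, for which it proves:
  \begin{enumerate}
    \item $0 \neq 1$ and $\pr{x,y} = \pr{x',y'} \to x = x' \wedge y = y'$;
    \item $\exists u\,\forall z\,\neg(z \eps u)$ and $\forall u,x\,\exists v\,\forall z\,(z \eps v \leftrightarrow z \eps u \vee z = x)$;
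    \item $\leq$ is reflexive and transitive;
    \item $x,y \leq G(x,y)$ and $x \leq x' \wedge y \leq y' \to G(x,y) \leq G(x',y')$.
  \end{enumerate}
\end{definition}

For a one-sorted theory, the existence of a formula $\eps$ as in point~2 is one of the standard equivalent definitions of sequentiality (see~\cite{Visser}). The theory $\mathsf{PA}^-$ of the nonnegative parts of discretely ordered rings is sequential by a theorem of Je\v r\'abek~\cite{Jerabek}. For $\ID$ one can use the sequence coding in~\cite[chapter~V]{HajekPudlak}.

Until section~\ref{section collection} we fix a suitable theory $\T$. Its nonstandard extension has first-order versions of the standardness axioms and of the realisation principle of~\cite{FerreiraGaspar,DinisGaspar}.

\begin{definition}
  Add to the language of $\T$ a predicate $\st$ on the distinguished sort. Formulas without $\st$ are \emph{internal} and are denoted by $\phi,\psi$. Put
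  \begin{equation*}
    \fst x\,\Phi \defequiv \forall x\,(\neg\st(x) \vee \Phi), \qquad
    \est x\,\Phi \defequiv \neg\forall x\,(\neg\st(x) \vee \neg\Phi).
  \end{equation*}
  The theory $\Tst$ has the axioms of $\T$ (no scheme of $\T$ is extended to the new language) together with:
  \begin{enumerate}
    \item the \emph{standardness axioms}
    \begin{enumerate}
      \item $\st(0)$;
      \item $\st(y) \to (x \leq y \to \st(x))$;
      \item $\st(x) \to (\st(y) \to \st(G(x,y)))$;
    \end{enumerate}
    \item the \emph{realisation principle} $\R$, that is $\forall x\,\est y\,\phi \to \est v\,\forall x\,\exists y \leq v\,\phi$, where $\phi$ is internal and may have parameters, $v$ is not free in $\phi$, and $x$ has any sort.
  \end{enumerate}
\end{definition}

\section{Majorants in a first-order theory}

In this section all variables have the distinguished sort. We put $\bar 0 \defeq \pr{0,0}$ and $\overline{n+1} \defeq \pr{1,\bar n}$. For $m \neq n$, the theory $\T$ proves $\bar m \neq \bar n$ in time polynomial in $m + n$.

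First we need programs. Application associates to the left, and asserting an equation or an inequality includes asserting that both sides are defined.

\begin{lemma}\label{application}
  There are a formula defining in $\T$ a partial binary operation, written $fz$, and closed terms $\mathsf k$, $\mathsf s$, $\mathsf p$, $\mathsf p_0$, $\mathsf p_1$ and $\mathsf g$, such that $\T$ proves:
  \begin{enumerate}
    \item $\mathsf kxy = x$, \ $\mathsf pxy = \pr{x,y}$, \ $\mathsf p_i\pr{x_0,x_1} = x_i$ \ and \ $\mathsf gxy = G(x,y)$;
    \item $\mathsf sxy$ is defined, and if $xz(yz)$ is defined then $\mathsf sxyz = xz(yz)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We reason in $\T$. Call $X$ \emph{good} if $\forall u\,\exists v\,\forall z\,(z \eps v \leftrightarrow z \eps u \vee z \eps X)$. For each $x$ there is an object whose only $\eps$-member is $x$, and it is good by adjunction. If $X$ and $Y$ are good, then some object has as members exactly those of $X$ and $Y$. That object is good, since we can add to any $u$ first $X$ and then $Y$. So good sets include singletons and are closed under binary unions.

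  Consider the total definable functions
  \begin{equation*}
    h_0(x,z) \defeq x, \quad h_1(x,z) \defeq \pr{\bar 2,\pr{x,z}}, \quad h_2(x,z) \defeq \pr{x,z}, \quad h_3(x,z) \defeq G(x,z),
  \end{equation*}
  and let $h_4(x,z)$ and $h_5(x,z)$ be the left and right components of $z$ (or $0$ if $z$ is not a pair). Code triples by nested pairs. We say that $X$ \emph{justifies} $\pr{f,z,w}$ if one of the following holds:
  \begin{enumerate}
    \item[(a)] $f = \pr{\bar 0,\bar\imath}$ and $w = \pr{\bar 1,\pr{\bar\imath,z}}$ for some $i \leq 5$;
    \item[(b)] $f = \pr{\bar 1,\pr{\bar\imath,x}}$ and $w = h_i(x,z)$ for some $x$ and some $i \leq 5$;
    \item[(c)] $f = \pr{\bar 2,\pr{x,y}}$ and $\pr{x,z,u},\pr{y,z,v},\pr{u,v,w} \eps X$ for some $x,y,u,v$.
  \end{enumerate}
  Let $A(f,z,w)$ say that $\pr{f,z,w}$ belongs to some good set which justifies all its members. (We do not require the justifications to be well founded.) Let $fz = w$ say that $w$ is the unique object with $A(f,z,w)$.

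  The three forms of $f$ are mutually exclusive. Using singletons, we get $\pr{\bar 0,\bar\imath}x = \pr{\bar 1,\pr{\bar\imath,x}}$ and $\pr{\bar 1,\pr{\bar\imath,x}}z = h_i(x,z)$. Take
  \begin{gather*}
    \mathsf k \defeq \pr{\bar 0,\bar 0}, \quad \mathsf s \defeq \pr{\bar 0,\bar 1}, \quad \mathsf p \defeq \pr{\bar 0,\bar 2}, \quad \mathsf g \defeq \pr{\bar 0,\bar 3}, \\
    \mathsf p_0 \defeq \pr{\bar 1,\pr{\bar 4,0}}, \quad \mathsf p_1 \defeq \pr{\bar 1,\pr{\bar 5,0}}.
  \end{gather*}
  This gives point~1 and $\mathsf sxy = \pr{\bar 2,\pr{x,y}}$.

  Now assume $xz = u$, $yz = v$ and $uv = w$. The union of three sets witnessing these equations with the singleton of $\pr{\mathsf sxy,z,w}$ witnesses $A(\mathsf sxy,z,w)$. Conversely, if $A(\mathsf sxy,z,w')$, then (c) gives $u'$ and $v'$ with $A(x,z,u')$, $A(y,z,v')$ and $A(u',v',w')$. Uniqueness yields in turn $u' = u$, $v' = v$ and $w' = w$. Hence $\mathsf sxyz = w$.
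\end{proof}

We define abstraction on applicative terms as usual:
\begin{enumerate}
  \item $\la zz \defeq \mathsf{skk}$;
  \item $\la zt \defeq \mathsf kt$ if $t$ is a constant or a variable other than $z$;
  \item $\la z{tu} \defeq \mathsf s(\la zt)(\la zu)$.
\end{enumerate}
By lemma~\ref{application} and induction on $t$, the theory $\T$ proves that $\la zt$ is defined and that $(\la zt)z = t$ whenever $t$ is defined. Abstraction over a pair, as in $\la{\pr{x,y}}t$, is expressed with $\mathsf p_0$ and $\mathsf p_1$.

Next we single out the majorants by a variant of the Howard--Bezem relation~\cite{Howard,Bezem} in which both sides are monotone.

\begin{definition}\label{majorisability}
  \emph{Types} are built from $0$ by $\times$ and $\to$. The relations $\leq_\sigma$ are specified by:
  \begin{enumerate}
    \item $x \leq_0 y$ if and only if $x \leq y$;
    \item $x \leq_{\sigma \times \tau} y$ if and only if $x = \pr{x_0,x_1}$ and $y = \pr{y_0,y_1}$ for some $x_0 \leq_\sigma y_0$ and $x_1 \leq_\tau y_1$;
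    \item $f \leq_{\sigma \to \tau} g$ if and only if $\forall x,y\,(x \leq_\sigma y \to fx \leq_\tau fy \wedge gx \leq_\tau gy \wedge fx \leq_\tau gy)$.
  \end{enumerate}
  A \emph{majorant of type $\sigma$} is an $x$ with $x \leq_\sigma x$. The quantifiers $\tilde\forall x^\sigma$ and $\tilde\exists x^\sigma$ range over these majorants.
\end{definition}

Unfolding these clauses would give formulas of exponential size. A \emph{list of types} is a sequence $\sigma_0 = 0,\sigma_1,\ldots,\sigma_m$ in which each $\sigma_k$ with $k \geq 1$ is given as $\sigma_i \times \sigma_j$ or $\sigma_i \to \sigma_j$ by a pair of indices $i,j < k$. The next lemma is a case of Avigad's elimination of definitions~\cite{Avigad}, which builds on a device of Ferrante, Rackoff and Solovay. We include the proof because corollary~\ref{formalised} depends on its form.

\begin{lemma}\label{short}
  From a list of types one can compute in polynomial time formulas $x \leq_{\sigma_k} y$, for $k \leq m$, and proofs in $\T$ that they satisfy the clauses of definition~\ref{majorisability}.
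\end{lemma}

\begin{proof}
  Write $\ul z$ for the triple of variables $n,x,y$. We construct formulas $V_k(\ul z,v)$ which provably define total functions of $\ul z$ with values $v \in \{0,1\}$, and we put $P_k(\ul z) \defequiv V_k(\ul z,1)$. Let $V_0$ be $(v = 1 \wedge x \leq y) \vee (v = 0 \wedge \neg\,x \leq y)$.

  For $k \geq 1$, take a predicate letter $P$. Let $\chi$ be the right side of the clause for $x \leq_{\sigma_k} y$, with each relation $\leq_{\sigma_i}$ replaced by $P(\bar\imath,\cdot,\cdot)$, and let
  \begin{equation*}
    \psi \defequiv (n \neq \bar k \wedge P(\ul z)) \vee (n = \bar k \wedge \chi).
  \end{equation*}
  Put $(v = 1 \wedge \psi) \vee (v = 0 \wedge \neg\psi)$ in prenex form $\ul{Qu}\ \theta(P(\ul z_1),\ldots,P(\ul z_l))$, displaying all occurrences of $P$. Define $V_k(\ul z,v)$ to be
  \begin{equation*}
    \ul{Qu}\,\exists v_1,\ldots,v_l\,\Big(\theta(v_1 = 1,\ldots,v_l = 1) \wedge \forall \ul z',v'\,\big(\textstyle\bigvee_j (\ul z' = \ul z_j \wedge v' = v_j) \to V_{k-1}(\ul z',v')\big)\Big).
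  \end{equation*}
  The last conjunct says that each $v_j$ is the value of $V_{k-1}$ at $\ul z_j$. So $V_k$ provably defines the truth value of $\psi[P_{k-1}/P]$. The proof of this is an instance of one of two fixed derivations, one for $\times$ and one for $\to$. Since $V_{k-1}$ occurs only once in $V_k$, all sizes are polynomial in $m$.

  Finally let $x \leq_{\sigma_k} y$ be $P_m(\bar k,x,y)$. For $k < k' \leq m$, the inequality $\bar k \neq \bar k'$ gives $P_{k'}(\bar k,x,y) \leftrightarrow P_{k'-1}(\bar k,x,y)$. Hence $P_{k'}(\bar k,x,y) \leftrightarrow P_k(\bar k,x,y)$ feasibly, and the clauses follow.
\end{proof}

When an argument needs a bounded number of auxiliary types for each type or inference under consideration, we tacitly append them to the list. A \emph{typed term} is a simply typed $\lambda$-term built from variables, $0$, $G$, pairs and projections, read as an applicative term in the way described above.

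\begin{lemma}\label{majorants}
  The theory $\T$ feasibly proves the following for the types in a list.
  \begin{enumerate}
    \item If $x \leq_\sigma y$, then $x$ and $y$ are majorants. The relation $\leq_\sigma$ is transitive.
    \item For each fixed typed term $t(\ul x)$ of type $\tau$: if $\ul x \leq \ul y$ at the types of the variables, then $t(\ul x) \leq_\tau t(\ul y)$. In particular $t$ takes majorants to majorants.
    \item There are a majorant $o_\sigma$ of type $\sigma$ and a majorant $j_\sigma$ of type $\sigma \times \sigma \to \sigma$ such that $\tilde\forall x^\sigma,y^\sigma\,(x \leq_\sigma j_\sigma\pr{x,y} \wedge y \leq_\sigma j_\sigma\pr{x,y})$.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item We go along the list, with an instance of a fixed derivation at each step. Type $0$ and products are immediate. At $\sigma \to \tau$, the first claim is part of the definition. For transitivity, let $f \leq g \leq h$ and $x \leq_\sigma y$. Then $x \leq_\sigma x$, so $fx \leq_\tau gx \leq_\tau hy$.
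    \item We use induction on $t$. The cases of variables, $0$, $G$, pairs, projections and application follow from the definitions. For an abstraction, let $f$ and $g$ be the values of $\la zt$ at $\ul x$ and $\ul y$, and let $z \leq z'$. By point~1 we also have $\ul x \leq \ul x$ and $\ul y \leq \ul y$. So the induction hypothesis gives
    \begin{equation*}
      t(\ul x,z) \leq t(\ul x,z'), \quad t(\ul y,z) \leq t(\ul y,z'), \quad t(\ul x,z) \leq t(\ul y,z'),
    \end{equation*}
    that is $f \leq g$. As $t$ is fixed, the whole argument is an instance of a fixed derivation.
    \item We go along the list again, taking $o_0 \defeq 0$, $o_{\sigma \times \tau} \defeq \pr{o_\sigma,o_\tau}$, $o_{\sigma \to \tau} \defeq \la x{o_\tau}$ and
    \begin{align*}
      j_0 &\defeq \la{\pr{x,y}}{G(x,y)}, \\
      j_{\sigma \times \tau} &\defeq \la{\pr{\pr{x,x'},\pr{y,y'}}}{\pr{j_\sigma\pr{x,y},j_\tau\pr{x',y'}}}, \\
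      j_{\sigma \to \tau} &\defeq \la{\pr{f,g}}{\la x{j_\tau\pr{fx,gx}}}.
    \end{align*}
    On the right sides, $o_\sigma$, $o_\tau$, $j_\sigma$ and $j_\tau$ are \emph{variables} for objects whose existence has already been proved. So these are fixed terms and point~2 applies. In the last case, $x \leq y$ gives $fx \leq fy \leq j_\tau\pr{fy,gy}$, and likewise for $g$, as required.\qedhere
  \end{enumerate}
\end{proof}

\section{Feasible nonstandard bounded functional interpretation}

We allow an extra type $\emptyset$, which plays the role of the empty tuple. Variables, terms and quantifiers of type $\emptyset$ are omitted, and accordingly
\begin{equation*}
  \sigma \times \emptyset = \emptyset \times \sigma = \sigma, \qquad (\emptyset \to \sigma) = \sigma, \qquad (\sigma \to \emptyset) = \emptyset.
\end{equation*}
The interpretation of $\Phi$ should be read as $\tilde\forall b\,\tilde\exists c\,\Phi_\U(b;c)$.

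\begin{definition}
  To each formula $\Phi$ of $\Tst$ we assign types $\sigma_\Phi$ and $\tau_\Phi$, and an internal formula $\Phi_\U(b;c)$ in which $b$ has type $\sigma_\Phi$ and $c$ has type $\tau_\Phi$.
  \begin{enumerate}
    \item An internal atomic formula $\phi$ has types $\emptyset$ and $\emptyset$, and $\phi_\U \defequiv \phi$.
    \item The formula $\st(t)$ has types $\emptyset$ and $0$, and $\st(t)_\U(\,;c) \defequiv t \leq c$.
    \item The formula $\Phi \vee \Psi$ has types $\sigma_\Phi \times \sigma_\Psi$ and $\tau_\Phi \times \tau_\Psi$, and
    \begin{equation*}
      (\Phi \vee \Psi)_\U(\pr{b,d};\pr{c,e}) \defequiv \Phi_\U(b;c) \vee \Psi_\U(d;e).
    \end{equation*}
    \item The formula $\neg\Phi$ has types $\sigma_\Phi \to \tau_\Phi$ and $\sigma_\Phi$, and
    \begin{equation*}
      (\neg\Phi)_\U(f;b) \defequiv \exists b' \leq_{\sigma_\Phi} b\ \neg\Phi_\U(b';fb').
    \end{equation*}
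    \item The formula $\forall x\,\Phi$ has the types of $\Phi$, and $(\forall x\,\Phi)_\U(b;c) \defequiv \forall x\,\Phi_\U(b;c)$.
  \end{enumerate}
\end{definition}

In points~3 and~4, the components of the pairs and the value $fb'$ are named by existentially quantified variables. So each clause contains the interpretations of the immediate subformulas only once. Each subformula contributes at most two types to a list. By lemma~\ref{short}, the formula $\Phi_\U$ is therefore computable in polynomial time. Substituting a term for a variable of $\Phi$ leaves the types unchanged and commutes with $\U$.

Two lemmas prepare the soundness theorem.

\begin{lemma}\label{computations}
  Let $\phi$ be internal.
  \begin{enumerate}
    \item The types of $\phi$ are $\emptyset$ and $\emptyset$, and $\phi_\U \equiv \phi$.
    \item If $\Phi$ has types $\emptyset$ and $0$, then $\neg\Phi$ has types $0$ and $\emptyset$, and $(\neg\Phi)_\U(b;\,) \equiv \neg\Phi_\U(\,;b)$.
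    \item The formula $\est y\,\phi$ has types $\emptyset$ and $0$, and $\T$ feasibly proves $(\est y\,\phi)_\U(\,;c) \leftrightarrow \exists y \leq c\,\phi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Points~1 and~2 follow from the conventions on $\emptyset$. For point~3 we compute
  \begin{align*}
    (\neg\st(y))_\U(b;\,) &\equiv \neg\,y \leq b, &&\text{(point~2)} \\
    (\forall y\,(\neg\st(y) \vee \neg\phi))_\U(b;\,) &\equiv \forall y\,(\neg\,y \leq b \vee \neg\phi), &&\text{(point~1)} \\
    (\est y\,\phi)_\U(\,;c) &\leftrightarrow \exists b \leq c\,\exists y \leq b\,\phi &&\text{(clause for $\neg$)} \\
    &\leftrightarrow \exists y \leq c\,\phi. &&\text{($\leq$ is a preorder)} \qedhere
  \end{align*}
\end{proof}

\begin{lemma}[monotonicity]\label{monotonicity}
  The theory $\T$ feasibly proves
  \begin{equation*}
    \tilde\forall b^{\sigma_\Phi}\,\forall c,c'\,(c \leq_{\tau_\Phi} c' \wedge \Phi_\U(b;c) \to \Phi_\U(b;c')).
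  \end{equation*}
\end{lemma}

\begin{proof}
  We go through the subformulas of $\Phi$, with an instance of a fixed derivation for each. For $\st(t)$ and for negations, use the transitivity of $\leq$ and of the relations $\leq_\sigma$. For disjunctions and universal formulas, use the statements already proved for the immediate subformulas.
\end{proof}

We say that $r$ \emph{realises} $\Phi$ if $r$ is a majorant of type $\sigma_\Phi \to \tau_\Phi$ and $\forall\ul x\,\tilde\forall b^{\sigma_\Phi}\,\Phi_\U(b;rb)$, where $\ul x$ lists the free variables of $\Phi$. This is a formula of $\T$. The next theorem differs from the usual soundness theorems in two ways:
\begin{enumerate}
  \item the verification takes place in $\T$ itself, rather than in an extension of $\T$ to finite types;
  \item the realiser is only proved to exist, and no term for it is written down.
\end{enumerate}

\begin{theorem}[feasible soundness]\label{soundness}
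  From a proof of $\Phi$ in $\Tst$ one can compute in polynomial time a proof in $\T$ of ``some $r$ realises $\Phi$''.
\end{theorem}

\begin{proof}
  Make one list of the types of all subformulas in the given proof, and apply lemma~\ref{short}. We prove the claim for each line in turn. In a rule, $r$ and $s$ are variables for realisers of the premises. If $r$ has values in a product, then $r_0q$ and $r_1q$ denote the components of $rq$. Each realiser below is a fixed typed term in $r$, $s$ and the objects $o$ and $j$, so it is a majorant by lemma~\ref{majorants}. It remains to check the interpreted formulas, for arbitrary values of the free variables and arbitrary majorants $b,d,e,f$ of the relevant types.
  \begin{description}
    \item[Internal axioms.] The axioms of $\T$ and the internal equality axioms are their own interpretations, by lemma~\ref{computations}.

    \item[$\neg\Phi \vee \Phi$ and $\neg\forall x\,\Phi \vee {\Phi[t/x]}$.] Take $\la{\pr{f,b}}{\pr{b,fb}}$. For the second axiom we need
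    \begin{equation*}
      \exists b' \leq b\ \neg\forall x\,\Phi_\U(b';fb') \ \vee\ \Phi_\U(b;fb)[t/x].
    \end{equation*}
    If the right disjunct fails, then the left one holds with $b' \defeq b$. The first axiom is checked in the same way.

    \item[From $\Phi$ to $\Psi \vee \Phi$.] Take $\la{\pr{d,b}}{\pr{o_{\tau_\Psi},rb}}$. The right disjunct holds.

    \item[From $\Phi \vee \Phi$ to $\Phi$.] Take $\la b{j_{\tau_\Phi}(r\pr{b,b})}$. The premise gives $\Phi_\U(b;r_0\pr{b,b})$ or $\Phi_\U(b;r_1\pr{b,b})$, and lemma~\ref{monotonicity} applies in both cases.

    \item[From $\Phi \vee (\Psi \vee \Theta)$ to $(\Phi \vee \Psi) \vee \Theta$.] Compose $r$ with the maps that rebracket its argument and its value.

    \item[From $\Phi \vee \Psi$ and $\neg\Phi \vee \Theta$ to $\Psi \vee \Theta$.] Take
    \begin{equation*}
      \la{\pr{d,e}}{\pr{r_1\pr{a,d},s_1\pr{f,e}}}, \quad \text{where } f \defeq \la b{r_0\pr{b,d}} \text{ and } a \defeq s_0\pr{f,e}.
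    \end{equation*}
    Assume that $\Theta_\U(e;s_1\pr{f,e})$ fails. By the second premise there is $b' \leq a$ with $\neg\Phi_\U(b';fb')$. Now $b'$ is a majorant and $fb' = r_0\pr{b',d}$, so the first premise gives $\Psi_\U(d;r_1\pr{b',d})$. Since $r$ is a majorant, we have $r_1\pr{b',d} \leq r_1\pr{a,d}$. Lemma~\ref{monotonicity} yields $\Psi_\U(d;r_1\pr{a,d})$.

    \item[From $\Phi \vee \Psi$ to $\forall x\,\Phi \vee \Psi$.] Keep $r$. It does not depend on $x$, and $x$ is not free in $\Psi_\U$, so the quantifier $\forall x$ can be moved to the left disjunct.

    \item[$\st(0)$.] We need $0 \leq c$. Take $0$.

    \item[$\st(y) \to (x \leq y \to \st(x))$.] We need $y \leq b \to (x \leq y \to x \leq c)$. Take $\la bb$. The same term realises the equality axiom $x = y \to (\st(x) \to \st(y))$.

    \item[$\st(x) \to (\st(y) \to \st(G(x,y)))$.] We need $x \leq b \to (y \leq d \to G(x,y) \leq c)$. Take $\la{\pr{b,d}}{G(b,d)}$.

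    \item[$\R$.] By lemma~\ref{computations}, both types are $0$ and we need
    \begin{equation*}
      \forall x\,\exists y \leq b\,\phi \to \exists v \leq c\,\forall x\,\exists y \leq v\,\phi.
    \end{equation*}
    Take $\la bb$, with $v \defeq b$.
  \end{description}
  We now count. Each case has boundedly many variants, according to which types are $\emptyset$. Each variant consists of instances of two fixed derivations, in which the interpreted subformulas and the relations $\leq_\sigma$ occur as predicate letters. The first shows that the displayed majorant exists, and does not mention the free variables $\ul x$. The second checks the interpreted formula for given $\ul x$. They are joined by instantiating and generalising the variables $\ul x$. Earlier lines are used only through their statements ``some $r$ realises \ldots'', and their proofs are not copied. So each line costs time polynomial in the size of the given proof. Lemmas~\ref{short}, \ref{majorants}, \ref{computations} and~\ref{monotonicity} are invoked polynomially many times, which completes the bound.
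\end{proof}

The consequence that we need is a feasible form of the usual conservation result for such interpretations.

\begin{application}\label{conservation}
  Let $\phi$ be internal, possibly with further free variables of any sort. From a proof of $\fst\ul x\,\est\ul y\,\phi$ in $\Tst$ one can compute in polynomial time a proof of $\forall\ul x\,\exists\ul y\,\phi$ in $\T$.
\end{application}

\begin{proof}
  Let $\psi \defequiv \ul x \leq u \to \exists\ul y \leq v\,\phi$, where the inequalities apply to each component. By iterating $G$, every tuple has an upper bound, which is standard if the tuple is standard. Each of the following steps takes polynomial time:
  \begin{align*}
    \Tst \vdash \fst\ul x\,\est\ul y\,\phi &\ \Rightarrow &&\text{(standardness axioms)} \\
    \Tst \vdash \fst u\,\est v\,\psi &\ \Rightarrow &&\text{(theorem~\ref{soundness}, lemma~\ref{computations})} \\
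    \T \vdash \tilde\exists r^{0 \to 0}\,\forall\ul x\,\forall b\,\forall u \leq b\,\exists v \leq rb\ \psi &\ \Rightarrow &&\text{($u = b$ an upper bound of $\ul x$)} \\
    \T \vdash \forall\ul x\,\exists\ul y\,\phi &. &&\qedhere
  \end{align*}
\end{proof}

\section{Collection}\label{section collection}

Consider a finite language of arithmetic containing $0$, $1$, $+$, $\cdot$ and $\leq$. A formula is $\Delta_0$ if all its quantifiers are bounded by terms. The classes $\Sigma_1$, $\Pi_1$ and $\Pi_2$ are defined from $\Delta_0$ as usual, with blocks of quantifiers allowed.

\begin{definition}\label{bounded}\mbox{}
  \begin{enumerate}
    \item A theory $\T$ that proves $\mathsf{PA}^-$ is \emph{bounded} if there is a $\Delta_0$ formula, written $g(x) = y$, such that:
    \begin{enumerate}
      \item $\T$ proves that it defines a total nondecreasing function with $x \leq g(x)$;
      \item $\T$ proves $\ul x \leq u \to f(\ul x) \leq g(u)$ for each function symbol or constant $f$;
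      \item each axiom of $\T$ is a $\Pi_1$ sentence or is $\forall x\,\exists y\,(g(x) = y)$.
    \end{enumerate}
    \item The scheme $\Coll$ consists of the universal closures of
    \begin{equation*}
      \forall x \leq u\,\exists y\,\psi \to \exists v\,\forall x \leq u\,\exists y \leq v\,\psi
    \end{equation*}
    for $\Sigma_1$ formulas $\psi$. Thus $\BS_1$ is $\ID + \Coll$.
  \end{enumerate}
\end{definition}

The theory $\ID$ is bounded, with $g(x) = (x+2)^2$, once its finitely many basic axioms are put in $\Pi_1$ form and induction is written as
\begin{equation*}
  \phi(0) \wedge \forall x < z\,(\phi(x) \to \phi(x+1)) \to \phi(z).
\end{equation*}
This form feasibly implies the usual induction axiom for $\phi$, and feasibly follows from the usual axiom for $x \leq z \to \phi(x)$. So the change affects proofs only by a polynomial-time translation. In the same sense, $\mathsf{IOpen}$, $\ID + \Omega_k$, $\ID + \exp$, and Buss's $\mathsf S^i_2$ and $\mathsf T^i_2$ for $i \geq 1$ are bounded.

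A bounded theory is suitable: take its own order, $\pr{x,y} \defeq (x+y)^2 + x$ and $G(x,y) \defeq g(\max(x,y))$, and obtain $\eps$ from sequentiality. We write $\Phi^\st$ for the result of restricting all quantifiers of the distinguished sort in $\Phi$ to $\st$. In the next lemma, terms and formulas are in the original language of $\T$.

\begin{lemma}\label{absoluteness}
  If $\T$ is bounded, then $\Tst$ feasibly proves:
  \begin{enumerate}
    \item $\st(\ul x) \to \st(t(\ul x))$ for terms $t$;
    \item $\st(\ul x) \to (\phi^\st(\ul x) \leftrightarrow \phi(\ul x))$ for $\Delta_0$ formulas $\phi$;
    \item $\Phi^\st$ for the axioms $\Phi$ of $\T + \Coll$.
  \end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
  \begin{enumerate}
    \item If $\ul x$ is standard, then so is its maximum $u$ (which is $0$ for the empty tuple). So $f(\ul x) \leq G(u,u)$ is standard for each function symbol $f$. Apply this to each subterm of $t$.
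    \item Go through the subformulas of $\phi$. At a bounded quantifier, the bound is standard by point~1, so everything below it is standard and the restriction to $\st$ has no effect.
    \item For a $\Pi_1$ axiom, use the axiom itself and point~2. For the totality of $g$, use point~2 and $g(x) = G(x,x)$. For $\Coll$, let $\psi$ be $\exists\ul z\,\phi$ with $\phi$ in $\Delta_0$, and let $u$ and the parameters be standard. Every $x \leq u$ is standard, so
    \begin{align*}
      (\forall x \leq u\,\exists y\,\psi)^\st &\ \to &&\text{(point~2)} \\
      \forall x \leq u\,\est y,\ul z\ \phi &\ \to &&\text{(take a maximum)} \\
      \forall x\,\est w\,(x \leq u \to \exists y,\ul z \leq w\ \phi) &\ \to &&\text{($\R$)} \\
      \est v\,\forall x \leq u\,\exists y,\ul z \leq v\ \phi &\ \to &&\text{(point~2, $y,\ul z$ standard)} \\
      (\exists v\,\forall x \leq u\,\exists y \leq v\,\psi)^\st &. &&\qedhere
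    \end{align*}
  \end{enumerate}
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
  For every bounded theory $\T$ there is a polynomial-time algorithm that converts each proof of a $\Pi_2$ sentence in $\T + \Coll$ into a proof of the same sentence in $\T$. In particular, this holds for $\BS_1$ over $\ID$.
\end{theorem}

\begin{proof}
  Let $\phi$ be $\Delta_0$. By $\st(0)$ and point~1 of lemma~\ref{absoluteness}, proofs can be relativised to $\st$. Each of the following steps takes polynomial time:
  \begin{align*}
    \T + \Coll \vdash \forall\ul x\,\exists\ul y\,\phi &\ \Rightarrow &&\text{(relativisation, lemma~\ref{absoluteness})} \\
    \Tst \vdash \fst\ul x\,\est\ul y\,\phi^\st &\ \Rightarrow &&\text{(lemma~\ref{absoluteness})} \\
    \Tst \vdash \fst\ul x\,\est\ul y\,\phi &\ \Rightarrow &&\text{(application~\ref{conservation})} \\
    \T \vdash \forall\ul x\,\exists\ul y\,\phi &. &&\qedhere
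  \end{align*}
\end{proof}

\begin{corollary}\label{formalised}
  With the usual arithmetisation of syntax, $\mathsf S^1_2$ proves that every $\Pi_2$ sentence provable in $\BS_1$ is provable in $\ID$. Hence so do $\ID + \Omega_1$ and $\ID + \exp$.
\end{corollary}

\begin{proof}
  The algorithm of theorem~\ref{main} consists of loops, nested to a fixed depth, over the lines of a proof, the subformulas, subterms or variables of a formula, and the entries of a list of types. This includes the routine operations of section~2 and the construction in lemma~\ref{short}. A basic step appends to the output an axiom or an instance of one of finitely many fixed derivations.

  The invariant of each loop is that the output so far is a correct proof, within a given polynomial size bound, and contains the formulas prescribed for the items already treated. This is a polynomial-time property. Its preservation by a step uses only the elementary facts about substitution and concatenation, which $\mathsf S^1_2$ proves. No truth definition is involved and no majorant is evaluated. So the length induction of $\mathsf S^1_2$ establishes each invariant, and with them the correctness of the algorithm.
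\end{proof}

\section{Weak K\"onig's lemma and choice}

Quantifiers of the other sorts are interpreted uniformly, so application~\ref{conservation} also covers second-order theories. We give two examples, in which the distinguished sort is:
\begin{enumerate}
  \item that of the numbers, ordered by size;
  \item that of the sets, ordered by Turing reducibility.
\end{enumerate}

In the first example, $\Delta_0$ formulas may contain atoms $t \in X$, and there is no primitive equality of sets. We write $x \sqsubseteq y$ when $x$ and $y$ are positive and the binary expansion of $x$ is an initial segment of that of $y$. This relation is $\Delta_0$.

\begin{definition}\mbox{}
  \begin{enumerate}
    \item The theory $\ID^2$ is $\ID$ with set parameters, together with $\exists Y\,\forall x\,(x \in Y \leftrightarrow \phi)$ for $\Delta_0$ formulas $\phi$ not containing $Y$.
    \item The scheme $\Sep$ says, for $\Delta_0$ formulas $\phi$ and $\psi$: if no $x$ satisfies both $\exists y\,\phi(x,y)$ and $\exists z\,\psi(x,z)$, then some set contains every $x$ satisfying the first formula and no $x$ satisfying the second.
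    \item A \emph{tree} is a set closed under $\sqsubseteq$-predecessors. The axiom $\WKL$ says that each unbounded tree has an unbounded subtree that is linearly ordered by $\sqsubseteq$.
  \end{enumerate}
\end{definition}

\begin{application}\label{wkl}
  Proofs in $\ID^2 + \Coll + \Sep + \WKL$ of sentences $\forall\ul X\,\forall\ul x\,\exists\ul y\,\phi$, with $\phi$ in $\Delta_0$, can be converted in polynomial time into proofs in $\ID^2$.
\end{application}

\begin{proof}
  Let $\T \defeq \ID^2$, with the numbers as distinguished sort. The proof of lemma~\ref{absoluteness} is unaffected by set parameters, and the relativised comprehension axioms follow from the unrelativised ones by its point~2. So the proof of theorem~\ref{main} applies once $\Tst$ feasibly proves $\Sep^\st$ and $\WKL^\st$.

  We first derive overspill: if an internal formula $\chi(w)$ holds for all standard $w$, then it holds for some nonstandard $w$. Otherwise $\forall x\,\est y\,(\chi(x) \to x \leq y)$, and $\R$ gives a standard $v$ bounding all $x$ with $\chi(x)$. This contradicts $\chi(v+1)$. Note also that a nonstandard number exceeds all standard ones.
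  \begin{description}
    \item[$\Sep^\st$.] By the relativised premise, $\forall x,y,z \leq w\,\neg(\phi(x,y) \wedge \psi(x,z))$ holds for all standard $w$, and so for some nonstandard $w$. Then $\{x : \exists y \leq w\,\phi(x,y)\}$ satisfies the relativised conclusion.

    \item[$\WKL^\st$.] If $X$ satisfies the relativised premise, then $\exists p \geq w\,\forall q \sqsubseteq p\,(q \in X)$ holds for all standard $w$. So there is a nonstandard $p$ such that $Y \defeq \{q : q \sqsubseteq p\}$ is included in $X$. The set $Y$ is a linearly ordered tree. For each standard $u \geq 1$, the least $q \in Y$ with $q \geq u$ is less than $2u$, and hence standard. So $Y$ is unbounded among the standard numbers.
  \end{description}
  Both arguments are instances of fixed derivations combined with lemma~\ref{absoluteness}, so they are feasible.
\end{proof}

For the second example we use the notation of~\cite{Simpson}. It is classical that $\SAC$ is $\Pi^1_2$-conservative over $\ACA$~\cite[section~IX.4]{Simpson}. Both theories are finitely axiomatisable, and we measure proofs with respect to fixed finite axiomatisations.

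\begin{application}\label{choice}
  Proofs of $\Pi^1_2$ sentences in $\SAC$ can be converted in polynomial time into proofs in $\ACA$.
\end{application}

\begin{proof}
  Let $\T \defeq \ACA$, with the sets as distinguished sort and with extensional equality. Take $\emptyset$ and $\mathbb N$ as the two constants, $X \oplus Y$ as the pair, Turing reducibility as $\leq$, and $G(X,Y) \defeq (X \oplus Y)'$. Let $Z \eps I \oplus W$ mean that $Z = (W)_i$ for some $i \in I$. Adjunction is obtained by shifting the columns, so $\T$ is suitable.

  Relativisation to $\st$ does not change arithmetical formulas. By application~\ref{conservation}, it suffices to prove in $\Tst$ the relativisation of each axiom of $\SAC$. There are finitely many axioms, so the size of these proofs is irrelevant.

  The basic axioms and the induction axiom are universal in their set variables. The standard sets are closed under join, jump and Turing reducibility, so they satisfy each instance of arithmetical comprehension. For choice it suffices, by pairing, to consider an arithmetical $\phi$ with standard set parameters such that $\forall n\,\est Y\,\phi(n,Y)$. By $\R$ there is a standard $V$ with $\forall n\,\exists Y \leq V\,\phi(n,Y)$. For each $n$, take the least index of a set computable from $V$ that satisfies $\phi(n,\cdot)$, and let $Z$ have that set as its $n$th column. Then $Z$ is arithmetical in $V$ and the parameters, so it is standard, and $\forall n\,\phi(n,(Z)_n)$.
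\end{proof}

\begin{thebibliography}{99}
\bibitem{Avigad} J.~Avigad. Eliminating definitions and Skolem functions in first-order logic. \emph{ACM Transactions on Computational Logic}, 4:402--415, 2003.
\bibitem{Beklemishev} L.~D. Beklemishev. A proof-theoretic analysis of collection. \emph{Archive for Mathematical Logic}, 37:275--296, 1998.
\bibitem{BBS} B.~van den Berg, E.~Briseid and P.~Safarik. A functional interpretation for nonstandard arithmetic. \emph{Annals of Pure and Applied Logic}, 163:1962--1994, 2012.
\bibitem{Bezem} M.~Bezem. Strongly majorizable functionals of finite type: a model for barrecursion containing discontinuous functionals. \emph{Journal of Symbolic Logic}, 50:652--660, 1985.
\bibitem{Buss} S.~R. Buss. A conservation result concerning bounded theories and the collection axiom. \emph{Proceedings of the American Mathematical Society}, 100:709--715, 1987.
\bibitem{CHP} P.~Clote, P.~H\'ajek and J.~Paris. On some formalized conservation results in arithmetic. \emph{Archive for Mathematical Logic}, 30:201--218, 1990.
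\bibitem{DinisGaspar} B.~Dinis and J.~Gaspar. Intuitionistic nonstandard bounded modified realisability and functional interpretation. \emph{Annals of Pure and Applied Logic}, 169:392--412, 2018.
\bibitem{FerreiraGaspar} F.~Ferreira and J.~Gaspar. Nonstandardness and the bounded functional interpretation. \emph{Annals of Pure and Applied Logic}, 166:701--712, 2015.
\bibitem{FerreiraOliva} F.~Ferreira and P.~Oliva. Bounded functional interpretation. \emph{Annals of Pure and Applied Logic}, 135:73--112, 2005.
\bibitem{HajekPudlak} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.
\bibitem{HernestKohlenbach} M.-D. Hernest and U.~Kohlenbach. A complexity analysis of functional interpretations. \emph{Theoretical Computer Science}, 338:200--246, 2005.
\bibitem{Howard} W.~A. Howard. Hereditarily majorizable functionals of finite type. Appendix to~\cite{Troelstra}, pages 454--461.
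\bibitem{Jerabek} E.~Je\v r\'abek. Sequence coding without induction. \emph{Mathematical Logic Quarterly}, 58:244--248, 2012.
\bibitem{KWY} L.~A. Ko\l odziejczyk, T.~L. Wong and K.~Yokoyama. Ramsey's theorem for pairs, collection, and proof size. \emph{Journal of Mathematical Logic}, 24, 2024.
\bibitem{Paris} J.~B. Paris. Some conservation results for fragments of arithmetic. In \emph{Model Theory and Arithmetic}, Lecture Notes in Mathematics 890, pages 251--262. Springer, 1981.
\bibitem{Pudlak} P.~Pudl\'ak. The lengths of proofs. In \emph{Handbook of Proof Theory}, pages 547--637. Elsevier, 1998.
\bibitem{Shoenfield} J.~R. Shoenfield. \emph{Mathematical Logic}. Addison-Wesley, 1967.
\bibitem{Simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.
\bibitem{Troelstra} A.~S. Troelstra, editor. \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Mathematics 344. Springer, 1973.
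\bibitem{Visser} A.~Visser. Pairs, sets and sequences in first-order theories. \emph{Archive for Mathematical Logic}, 47:299--326, 2008.
\end{thebibliography}

\end{document}
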